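\documentclass[aps,prd,preprint,tightenlines,eqsecnum,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Constructing One-Loop MHV Amplitudes in $\mathcal N=4$ Supergravity
from a Self-Dual Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A self-dual background can be used to sum all the positive helicity legs of a
one-loop gravity amplitude. We use one to compute the contribution of an
$\mathcal N=4$ matter multiplet to the $n$-graviton MHV amplitude, for every
$n$, starting from the Feynman rules. The rational term emerges as the
logarithm of a determinant. This proves the link diagram formula conjectured by
Dunbar, Ettle and Perkins, which had been established only for $n\le5$. The
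calculation also gives the complete amplitude in closed form in terms of
soft-lifting functions.
\end{abstract}

\maketitle

\section{Introduction}

Loop amplitudes with an arbitrary number of legs are a valuable guide to the
structure of perturbative gravity. Their logarithms and dilogarithms can be
obtained from four-dimensional unitarity. Their rational terms cannot, and have
often been inferred from soft and collinear limits~\cite{BDPR}. Such an
inference leaves open the addition of a function which is invisible in those
limits.

The ``Maximally-Helicity-Violating'' (MHV) amplitude of $\mathcal N=4$
supergravity is an example. Its box and bubble coefficients are
known~\cite{DEP10,DEP11a}. Its rational term $R_n$ has been computed for
$n=4$~\cite{DN} and $n=5$~\cite{DEP10,BBJ}. Dunbar, Ettle and Perkins proposed
a formula for all $n$~\cite{DEP11b}, rewrote it as a sum over one-loop link
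diagrams, and showed that it has the right real soft and collinear
limits~\cite{DEP12}. Feng and He proved an identity used in that
rewriting~\cite{FH}. To our knowledge the formula itself has remained a
conjecture for $n>5$.

In this article we prove it by computing the amplitude. Supersymmetry reduces
the amplitude to a single scalar bubble in a self-dual background. The
propagator in this background has a closed form, and an algebraic identity
separates its square into boxes, bubbles and a contact term. The contact term
generates the link diagrams. No factorisation property of the loop amplitude is
assumed. We work in dimensional reduction, at generic momenta and with
$n\geq4$.

\section{Link Diagrams, Soft-Lifting Functions and Self-Dual Backgrounds}

In this section we review the conjecture and the classical solution we need.
Legs $1,2$ have negative helicity and those of $P^+=\{3,\dots,n\}$ have
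positive helicity.\footnote{Amplitudes are normalised as in
ref.~\cite{DEP12}, with couplings and the loop factor removed. We use
$s_{ab}=\la ab\ra[ba]$, and $k_j|a\ra$ is the dotted spinor
$\tilde\lambda_j\la ja\ra$.}
Put $\Phi_{ab}=[ab]/\la ab\ra$ and $\Phi_{aa}=0$. With reference spinors
$|\zeta\ra$ and $|\zeta'\ra$, the soft-lifting functions of ref.~\cite{DEP12}
are
\be
\hat S_{\zeta\zeta'}[S;M]=\sum_{\rm forests}\ \prod_{a\in M}
A_{\zeta\zeta'}[\pi(a);a],\qquad
A_{\zeta\zeta'}[j;a]=\Phi_{ja}\,
\frac{\la j\zeta\ra\la j\zeta'\ra}{\la a\zeta\ra\la a\zeta'\ra}.
\ee
The sum is over forests on $S\cup M$ whose roots are the elements of $S$, and
$\pi(a)$ is the parent of $a$. With one root these are the tree link diagrams
of ref.~\cite{NSVW} and, up to a factor, the half-soft functions $h$ of
ref.~\cite{BDPR}. For a set $S$ of $r\ge2$ legs define
\be
C[S]=\frac1{2r}\sum_{\text{orderings of }S}
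\Phi_{a_1a_2}\Phi_{a_2a_3}\cdots\Phi_{a_ra_1}.
\ee
The conjecture of refs.~\cite{DEP11b,DEP12} is
\be
R_n=(-1)^n\la12\ra^4\sum_{S\subset P^+,\,|S|\ge2}C[S]\,\hat S_{12}[S;P^+-S].
\label{conj}
\ee

To describe the background, give each $a\in P^+$ a commuting parameter
$\varepsilon_a$ with $\varepsilon_a^2=0$, and write
$\varepsilon_M=\prod_{a\in M}\varepsilon_a$. Any function or distribution of
such nilpotent quantities means its Taylor series, which terminates. Use the
spinors $|\zeta\ra=|0\ra+\zeta|2\ra$ with $\la20\ra=1$, and scale the other
legs so that $|j\ra=|\zeta_j\ra$. Then $\la ij\ra=\zeta_i-\zeta_j$, and leg 2
sits at $\zeta=\infty$. We identify a point $x$ with a linear spinor function
$y+\zeta w$, normalised so that $ik_j\cdot x=[j,y+\zeta_jw]$ and
$ik_2\cdot x=[2w]$.

The solution generated by the positive helicity gravitons is the self-dual
perturbiner~\cite{RS,AMS,Miller24}. It is defined by iterating
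\be
\mu(x,\zeta)=y+\zeta w+\sum_a\frac{E_a\tilde\lambda_a}{\zeta-\zeta_a},\qquad
E_a=\varepsilon_a\phi_a,\qquad \phi_j=\exp[j\,\mu(x,\zeta_j)],
\label{mu}
\ee
and we set $\phi_2=e^{[2w]}$. The two-form $\Sigma(\zeta)=[d\mu\wedge d\mu]$
has no poles, because $dE_a\wedge d[a\,\mu(\zeta_a)]=0$. It is thus closed,
simple and quadratic in $\zeta$, and so defines a self-dual Ricci-flat
metric~\cite{PP}. We use three standard properties.

(i) The metric is in Pleba\'nski's second form. Its volume element is flat, and
$\Box-\Box_0$ contains only $y$-derivatives. A scalar of momentum $\ell$
absorbs momentum $K$ from the background through a vertex proportional to
\be
\la2|\ell K|2\ra^2. \label{vertex}
\ee

(ii) At fixed $\zeta$, any function of $\mu(x,\zeta)$ is holomorphic for a
K\"ahler structure, and is therefore annihilated by $\Box$. In particular
$\phi_j$ is the scalar wave which reduces to $e^{ik_j\cdot x}$ in flat space.

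(iii) Let $X=X_{\zeta\zeta'}(x)$ be the point whose linear spinor function
agrees with $\mu$ at $\zeta$ and $\zeta'$. Then $x\mapsto X$ has unit Jacobian.
Indeed $\Sigma(\zeta)\wedge\Sigma(\zeta')$ is symmetric, biquadratic and zero
at $\zeta=\zeta'$. It is therefore $(\zeta-\zeta')^2$ times a fixed four-form,
and the expansion at infinity shows this to be the flat one.

Comparing poles, zeros and growth gives
\be
\mu(\zeta'')=X(\zeta'')+\sum_a\frac{E_a\tilde\lambda_a}{\zeta''-\zeta_a}\,
\frac{(\zeta''-\zeta)(\zeta''-\zeta')}{(\zeta_a-\zeta)(\zeta_a-\zeta')},
\ee
so $\phi_j=e^{ik_j\cdot X}\exp\sum_aA_{\zeta\zeta'}[j;a]E_a$ for every $j$.
Iteration produces the rooted trees,
\be
\phi_j=\sum_M\varepsilon_M\,\hat S_{\zeta\zeta'}[j;M]\,
e^{i(k_j+K_M)\cdot X_{\zeta\zeta'}}.
\label{trees}
\ee
From now on a space-time integral denotes its $\varepsilon_{P^+}$ coefficient,
with the momentum delta function removed. In the coordinates $X_{12}$ both
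$\phi_1$ and $\phi_2$ are plane waves, so
\be
\int d^4x\,\phi_1\phi_2=0,\qquad
\int d^4x\,\phi_1\phi_2\prod_{a\in S}E_a=\hat S_{12}[S;P^+-S].
\label{orth}
\ee
For any commuting $e_a$ with $e_a^2=0$, let
$\tau(e)=\det(\delta_{ab}-e_a\Phi_{ab})$. Then
\be
-\tfrac12\ln\tau(e)=\sum_r\frac1{2r}\tr(e\Phi)^r=\sum_SC[S]\prod_{a\in S}e_a .
\label{tau}
\ee
The sum in eq.~(\ref{conj}) is therefore
$-\frac12\int d^4x\,\phi_1\phi_2\ln\tau(E)$. So far this is only a rewriting:
matrix forms were studied in ref.~\cite{FH}, and the link diagrams are Feynman
graphs of the twistor sigma model of ref.~\cite{AMS}. The next two sections
provide the tools needed to obtain $\ln\tau$ from a space-time loop integral.

\section{The Scalar Propagator}

Twistor formulae for Green functions on self-dual spaces go back to
Atiyah~\cite{Atiyah}. For the perturbiner the propagator can be written as the
flat one evaluated at a deformed separation.

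For two points $x,x'$ let $\Delta(\zeta)=\mu(x,\zeta)-\mu(x',\zeta)$,
$\Delta y=y-y'$, $\Delta w=w-w'$ and
\be
e_a(x,x')=\varepsilon_a\int_0^1dt\,
\exp\Bigl(t[a\,\mu(x,\zeta_a)]+(1-t)[a\,\mu(x',\zeta_a)]\Bigr).
\label{ea}
\ee
Thus $E_a(x)-E_a(x')=e_a[a\,\Delta(\zeta_a)]$ and $e_a(x,x)=E_a(x)$. Define
nilpotent matrices by $J_a\xi=\tilde\lambda_a[a\xi]$, and solve
\be
H(\zeta)=1+\sum_a\frac{e_aJ_aH(\zeta_a)}{\zeta-\zeta_a}
=1+\frac{H_1}{\zeta}+O(\zeta^{-2})
\label{H}
\ee
by iteration. Every pole at $\zeta_a$ is proportional to $e_a$, so a quantity
multiplied by $e_a$ can be evaluated there.

Near $\zeta_a$, both $H$ and $\Delta$ equal $1+e_aJ_a/(\zeta-\zeta_a)$ times
something regular. Hence $\det H=1$, and $H^{-1}\Delta$ has no poles:
\be
\Delta(\zeta)=H(\zeta)v(\zeta),\qquad
v(\zeta)=\Delta y-H_1\Delta w+\zeta\Delta w .
\label{v}
\ee
We regard $v$ as a vector. The flat propagator is $G_0=c_0/\sigma$, where
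$\sigma=[\Delta y\,\Delta w]$ and $c_0$ is a constant. The full propagator is
\be
G(x,x')=G_0(v)=\frac{c_0}{\sigma_v},\qquad
\sigma_v=[\Delta y-H_1\Delta w,\Delta w],
\label{G}
\ee
with Feynman's $i0$ in each power of $1/\sigma$.

To prove this, take generic spinors $\xi,\xi'$ and sum the residues of
\be
\frac{[\xi,H\xi']}{[\xi\,\Delta][\xi'v]}\,d\zeta .
\ee
At the zero of $[\xi'v]$ we have $v\propto\xi'$, and the residue is
$1/\sigma_v$. At the zero of $[\xi\Delta]$ we have $\Delta\propto\xi$, so
$[\xi,H\xi']/[\xi'v]=[\xi\xi']/[\xi'\Delta]$. At $\zeta_a$, eq.~(\ref{H}) and
the Schouten identity give the residue $-e_a[a\xi]^2/[\xi\Delta(\zeta_a)]^2$.
There is no residue at infinity. Therefore
\be
\frac1{\sigma_v}=\sum_ae_a\frac{[a\xi]^2}{[\xi\,\Delta(\zeta_a)]^2}
-\oint\frac{d\zeta}{2\pi i}\frac{[\xi\xi']}{[\xi\Delta][\xi'\Delta]},
\ee
where the contour surrounds the zero of $[\xi\Delta]$. Every term is
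annihilated by $\Box$, by property (ii). With the $i0$ prescription it follows
that $\Box G$ is supported at $x=x'$.

Now repeat the calculation with $\xi=\Delta w$. The zero of $[\xi\Delta]$ moves
to infinity and we find
\be
\frac1{\sigma_v}=\frac1\sigma
+\sum_ae_a\frac{[a\,\Delta w]^2}{[\Delta(\zeta_a),\Delta w]^2}.
\label{current}
\ee
At lowest order the term labelled $a$ has Fourier transform proportional to
$[a|\ell|2\ra^2/(\ell^2(\ell+k_a)^2)$, with $t$ in eq.~(\ref{ea}) as the
Feynman parameter. Higher orders arise from the shift
$y\to\mu(x,\zeta_a)-\zeta_aw$ and its counterpart at $x'$, which only introduce
$y$-derivatives and plane waves. So the transform of $G-G_0$ is a sum of
polynomials in $\ell|2\ra$, each divided by two Feynman denominators. This is
the structure of Mahlon's double off-shell current~\cite{Mahlon}; a
gravitational current of this kind is given in ref.~\cite{Miller26}.

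The transform of $\Box G-\Box_0G_0$ is a polynomial in $\ell$, because of its
support. Under $\ell\to\ell+z\lambda_2\xi$ the numerators above and the vertex
(\ref{vertex}) are unchanged, while each denominator grows linearly in $z$. The
polynomial thus vanishes as $z\to\infty$, and so is zero. The equation
$\Box G=\Box_0G_0$ determines a rational transform uniquely, order by order.
Hence eq.~(\ref{G}) is the sum of the Feynman diagrams.

\section{Relationship to One-Loop Link Diagrams}

Since $G^2\propto1/\sigma_v^2$, its Fourier transform in $v$ at fixed $e_a$ is
proportional to $\ln(-p^2)$. In this section we decompose that logarithm,
treating the $e_a$ as independent constants with $e_a^2=0$.

Given a momentum $p$, define $q=q_{\zeta\zeta'}$ and $q_\infty$ by
\be
q|\zeta\ra=H(\zeta')\,p|\zeta\ra,\quad
q|\zeta'\ra=H(\zeta)\,p|\zeta'\ra,\qquad
q_\infty|\zeta\ra=p|\zeta\ra-H_1p|2\ra .
\label{q}
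\ee
The pairing of a momentum with a vector is
\be
ip\cdot v=\frac{[\,p|\zeta\ra,v(\zeta')]-[\,p|\zeta'\ra,v(\zeta)]}{\zeta'-\zeta},
\ee
so eq.~(\ref{v}) and $\det H=1$ give
\be
p\cdot v=q_{\zeta\zeta'}\cdot\Delta X_{\zeta\zeta'}=q_\infty\cdot(x-x'),
\label{dual}
\ee
where $\Delta X_{\zeta\zeta'}$ is the vector which agrees with $Hv$ at $\zeta$
and $\zeta'$. The maps $p\mapsto q$ have unit determinant. The identity we need
is
\be
\ln(-p^2)=\ln(-q_\infty^2)+\ln\tau(e)+W,
\label{key}
\ee
where
\be
W=\sum_ae_a\Res_{\zeta'=\zeta_a}
\frac{[a|q|\zeta'\ra^2-[a|q|a\ra^2}{(\zeta'-\zeta_a)^3\,q^2}\bigg|_{q=q_{a\zeta'}}
+\sum_{a\ne b}e_ae_b\frac{[ab]}{\la ab\ra^3}
\frac{[a|q|b\ra[b|q|a\ra}{q^2}\bigg|_{q=q_{ab}} .
\label{W}
\ee

It holds at $e=0$, so it suffices to check its variation under
$\delta=e_c\,\partial/\partial e_c$ for each $c$. The idea, familiar from
two-dimensional determinants and tau functions~\cite{PW}, is to recognise $W$
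as a Wess--Zumino term, whose variation is simple.

\subsection{Proof: Rewriting $W$}

By homogeneity take $p^2=1$. Write $z=\zeta'-\zeta$, $u=p|\zeta\ra$,
$u'=p|\zeta'\ra$ and $u_1=p|2\ra$, so that $u'=u+zu_1$ and $[uu_1]=1$. Put
\be
H=H(\zeta),\quad H'=H(\zeta'),\quad U=H'u,\quad U'=Hu',\quad Z=H^{-1}H' .
\ee
Let $\partial_a$ be the derivative along $H\to H+sJ_aH$ at fixed $H'$, and let
$\partial'_b$ act likewise on $H'$. On functions of $H,H'$ whose coefficients
are regular at the point concerned, eq.~(\ref{H}) gives
\be
r_a\equiv\Res_{\zeta=\zeta_a}=e_a\partial_a,\qquad
r'_b\equiv\Res_{\zeta'=\zeta_b}=e_b\partial'_b .
\ee
For $a\neq b$, the operations $\delta$, $r_a$ and $r'_b$ are commuting
derivations.

Introduce coordinates on $SL_2$ by $Zu=\alpha u+\beta u'$ and
$Z^{-1}u'=\alpha u'-\gamma u$. Then $\alpha=[UU']/z=q^2$. As $\alpha-1$ is
nilpotent, dividing by $\alpha$ creates no new poles. Below, $d$ acts on $Z$ at
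fixed $\zeta,\zeta'$. The one-forms
\be
\rho=\alpha\,d\frac\beta\alpha=-\frac{[d(Zu),Zu]}{[UU']},\qquad
\rho'=\alpha\,d\frac\gamma\alpha=-\frac{[d(Z^{-1}u'),Z^{-1}u']}{[UU']}
\ee
take the values
\be
\bigl(\rho(\partial_a),\rho'(\partial_a),\rho(\partial'_b),\rho'(\partial'_b)\bigr)
=\frac{\bigl([aU]^2,\,-[aU']^2,\,-[bU]^2,\,[bU']^2\bigr)}{[UU']} .
\ee
Let $\theta=-\rho-\rho'$. Using $[ab][UU']=[aU][bU']-[aU'][bU]$,
eq.~(\ref{W}) becomes
\be
W=\sum_a\Res_{\zeta'=\zeta_a}\frac{\theta(r_a)}{z^2}
+\frac12\sum_{a\ne b}\frac{e_ae_b[ab]^2-\rho\wedge\rho'(r_a,r'_b)}{z^2}.
\label{W1}
\ee
Now define
\be
f=\alpha+\beta-1=[Zu,u_1]-1,\qquad g=1-\alpha+\gamma=1-[Z^{-1}u',u_1].
\ee
Then $\rho=df-(1+f)d\ln\alpha$ and $\rho'=dg+(1-g)d\ln\alpha$, and so
\begin{align}
\theta&=(f+g)\,d\ln\alpha-d(f+g),\notag\\
\mathcal B\equiv\rho\wedge\rho'-d\theta
&=df\wedge dg+(f\,dg-g\,df)\wedge d\ln\alpha .
\label{B}
\end{align}
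Both forms are odd under $\zeta\leftrightarrow\zeta'$, which sends $f\to-g$ and
$g\to-f$.

As $\zeta'\to\infty$ we have $\alpha\to\alpha_\infty=[u,Hu_1]$,
$f\to\alpha_\infty-1$ and $g/z\to\nu=[u_1,Hu_1]$. Therefore
\be
\theta/z\to\theta_\infty=\nu\,d\ln\alpha_\infty-d\nu,\qquad
\mathcal B/z\to-d\theta_\infty .
\label{inf}
\ee
In eq.~(\ref{W1}) we trade the residue at $\zeta'=\zeta_a$ for those at the
$\zeta_b$ and at infinity. After symmetrising in $a$ and $b$, the term
$-r'_b\theta(r_a)$ becomes $\frac12d\theta(r_a,r'_b)$, giving
\be
W=\sum_a\theta_\infty(r_a)
+\frac12\sum_{a\ne b}\frac{e_ae_b[ab]^2-\mathcal B(r_a,r'_b)}{z^2}.
\label{W2}
\ee

\subsection{Proof: The Variation of $W$}

Since the derivations commute,
\begin{align}
\delta\,\theta_\infty(r_a)&=d\theta_\infty(\delta,r_a)+r_a\theta_\infty(\delta),
\label{c1}\\
\delta\,\mathcal B(r_a,r'_b)&=d\mathcal B(\delta,r_a,r'_b)
+r_a\mathcal B(\delta,r'_b)+r'_b\mathcal B(r_a,\delta).
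\label{c2}
\end{align}
By symmetry the last two terms of eq.~(\ref{c2}) contribute equally to
$\delta W$.

The essential point is that $\mathcal B(r_a,\delta)/z^2$ has no pole at
$\zeta'=\zeta_a$. To see this, note that $\mathcal B$ is unchanged if $f$ is
replaced by
\be
f-g=z[Z^{-1}u_1,u_1]-\det(Z-1).
\ee
In the presence of the factor $e_a$, both $Z-1$ and $\delta Z$ are $O(z)$,
while $\partial_aZ=O(1)$. Thus $f-g$, $g$ and $\ln\alpha$ are of orders $z^2$,
$z$ and $1$. Applying $\delta$ preserves these orders, and applying
$\partial_a$ lowers them by at most one. So $\mathcal B(r_a,\delta)=O(z^2)$, as
claimed.

The residue theorem and eq.~(\ref{inf}) now give
\be
\sum_{b\ne a}\frac{r'_b\mathcal B(r_a,\delta)}{z^2}=d\theta_\infty(\delta,r_a).
\ee
In $\delta W$ this cancels the first term of eq.~(\ref{c1}). For the second
term, $\alpha_\infty\to q_\infty^2$ and $\zeta\nu\to q_\infty^2-1$ as
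$\zeta\to\infty$, so $\sum_ar_a\theta_\infty(\delta)=-\delta\ln q_\infty^2$.

Next, $d\mathcal B=2\,d\beta\wedge d\gamma\wedge d\alpha/\alpha$ is an
invariant volume form on $SL_2$. Evaluation at $Z=1$ shows that its value on
tangent vectors $\kappa_iZ$ is
$-\tr\kappa_1(\kappa_2\kappa_3-\kappa_3\kappa_2)$. With
$Y(\zeta)=\delta H\,H^{-1}$, this gives
\be
d\mathcal B(\delta,\partial_a,\partial'_b)
=\tr\bigl(Y(\zeta')-Y(\zeta)\bigr)(J_aJ_b-J_bJ_a).
\ee
Collecting terms, and using a dot for $d/d\zeta$,
\begin{align}
\delta(W+\ln q_\infty^2)
&=\sum_{a\ne b}\frac{e_b}{\la ab\ra^2}
\Bigl(\delta e_a\,[ab]^2+e_a\tr Y(\zeta_a)(J_aJ_b-J_bJ_a)\Bigr)\notag\\
&=\sum_be_b\tr J_b\dot Y(\zeta_b).
\label{var}
\end{align}
The second line uses $Y=\sum_a(r_aY)/(\zeta-\zeta_a)$ with
$r_aY=\delta e_aJ_a+e_a(J_aY-YJ_a)$, and $\tr J_aJ_b=-[ab]^2$.

It remains to identify this with $-\delta\ln\tau$. Let $H_0$ be $H$ at $e_c=0$.
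The solution of eq.~(\ref{H}) is
\be
H=H_0\Bigl(1+\frac{e_cH_0(\zeta_c)^{-1}J_cH_0(\zeta_c)}{\zeta-\zeta_c}\Bigr),
\ee
since this has the right residues and tends to $1$. Setting
$\psi=H_0(\zeta)H_0(\zeta_c)^{-1}\tilde\lambda_c$, we find
$\tr J_bY=-e_c[b\psi]^2/(\zeta-\zeta_c)$. Near $\zeta_b$, the function
$[\psi\dot\psi]$ equals $e_b[b\psi]^2/(\zeta-\zeta_b)^2$ plus regular terms.
Summing the residues of $[\psi\dot\psi]/(\zeta-\zeta_c)$ therefore shows that
(\ref{var}) equals $e_c[\psi\dot\psi](\zeta_c)$.

Finally, $\chi=\psi/(\zeta-\zeta_c)$ has the partial fraction expansion
\be
\chi=\frac{\tilde\lambda_c}{\zeta-\zeta_c}
+\sum_{b\ne c}\frac{e_b\chi_b\tilde\lambda_b}{\zeta-\zeta_b},\qquad
\chi_b\equiv[b\,\chi(\zeta_b)]=\Phi_{bc}+\sum_{a\ne c}\Phi_{ba}e_a\chi_a .
\ee
Hence $e_c[\psi\dot\psi](\zeta_c)=e_c\sum_b\Phi_{cb}e_b\chi_b$. On iteration
this is the sum over oriented cycles through $c$, which is $-\delta\ln\tau$ by
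eq.~(\ref{tau}). This proves eq.~(\ref{key}).

\section{Application: The $\mathcal N=4$ One-Loop MHV Amplitude}

The supergravity amplitude has the decomposition~\cite{DN,DEP10}
\be
M_n^{\mathcal N=4}=M_n^{\mathcal N=8}-4M_n^{\mathcal N=6,\rm matter}
+2M_n^{\mathcal N=4,\rm matter},
\ee
where the last multiplet contains a vector, four Majorana fermions and six real
scalars. The term $R_n$ is defined as what remains of
$M_n^{\mathcal N=4,\rm matter}$ after subtracting the truncated boxes and
scalar bubbles.

For disjoint, possibly empty, sets $M,N\subset P^+$ write
\be
K=k_1+K_M,\qquad
T_{\zeta\zeta'}=\hat S_{\zeta\zeta'}[1;M]\,\hat S_{\zeta\zeta'}[2;N],\qquad
\Lambda=[a|K|b\ra[b|K|a\ra .
\ee
Our result is that, for every $n\ge4$,
\be
M_n^{\mathcal N=4,\rm matter}(1^-,2^-,3^+,\dots,n^+)
=(-1)^n\la12\ra^4F_n+O(\epsilon),
\label{main}
\ee
where
\begin{align}
F_n={}&\sum_{S\subset P^+,\,|S|\ge2}C[S]\,\hat S_{12}[S;P^+-S]
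-\sum_{a<b}\ \sum_{M\cup N=P^+-\{a,b\}}
\frac{\Lambda\,T_{ab}}{\la ab\ra^4}\,L_{ab}(K)\notag\\
&+\sum_a\ \sum_{M\cup N=P^+-\{a\}}d_a(M,N)
\Bigl(\ln(-K^2)-\ln\bigl(-(K+k_a)^2\bigr)\Bigr).
\label{F}
\end{align}
Logarithms of $k_1^2$ and $k_2^2$ are to be omitted. With
$|a_z\ra=|a\ra+z|2\ra$, the coefficients of the logarithms are
\be
d_a(M,N)=\frac{[a|K|2\ra}{2\la2a\ra^2[a|K|a\ra}\,
\frac{d}{dz}\Bigl([a|K|a_z\ra\,T_{a_za_z}\Bigr)\Big|_{z=0}.
\label{da}
\ee
With $Q_{tt'}=K+tk_a+t'k_b$, the box function is
\be
L_{ab}(K)=-s_{ab}\int_0^1\!\!\int_0^1\frac{dt\,dt'}{Q_{tt'}^2+i0}
=\sum_{t,t'\in\{0,1\}}(-1)^{t+t'}\,
\mathrm{Li}_2\Bigl(1+\frac{s_{ab}(Q_{tt'}^2+i0)}{\Lambda}\Bigr).
\label{L}
\ee
The second form follows from
$s_{ab}Q_{tt'}^2=(2k_a\cdot K+t's_{ab})(2k_b\cdot K+ts_{ab})-\Lambda$. It is
the finite part of the two-mass-easy box~\cite{BST}, and the truncated box of
refs.~\cite{DEP10,DEP11a} is $-2L_{ab}/\Lambda$.

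We will see that the coefficients of the logarithms add up to zero. The second
line of eq.~(\ref{F}) is thus a sum of scalar bubbles with no rational
remainder. The first sum is then the whole rational term, which is the
statement (\ref{conj}).

For example, at four points $\Lambda=s_{13}s_{14}$ and
$L_{34}=\frac12(\ln^2(s_{14}/s_{13})+\pi^2)$. The only non-zero $d_a$ are
$d_3(\emptyset,\{4\})=-d_4(\emptyset,\{3\})
=\frac12\Phi_{34}^2(s_{14}-s_{13})/s_{12}$. Hence
\be
F_4=\frac{\Phi_{34}^2}{2}\left[1
-\frac{s_{13}s_{14}}{s_{12}^2}\Bigl(\ln^2\frac{s_{14}}{s_{13}}+\pi^2\Bigr)
+\frac{s_{14}-s_{13}}{s_{12}}\ln\frac{s_{14}}{s_{13}}\right],
\ee
in agreement with ref.~\cite{DN}. At five points the first sum in
eq.~(\ref{F}) gives the $R_5$ found in refs.~\cite{DEP10,BBJ}. We now prove
eq.~(\ref{main}) in three steps.

\subsection{Proof: Reduction to a Scalar Bubble}

Give legs 1 and 2 nilpotent parameters $\varepsilon_1,\varepsilon_2$ as well.
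The amplitude is the multilinear term of the one-loop effective action,
evaluated on the vacuum solution generated by all $n$ gravitons~\cite{AFS}.
Components of the solution with $n-1$ or $n$ legs only multiply scaleless
integrals, and may be given any finite value.

Let $\mathcal T_{j,\tilde j}(s)$ be the four-dimensional heat trace for fields
in the representation $(j,\tilde j)$. In dimensional reduction the effective
action, including the ghosts, is proportional to
\be
\int_0^\infty ds\,s^{\epsilon-1}\Bigl(\mathcal T_{\frac12,\frac12}
-2\mathcal T_{\frac12,0}-2\mathcal T_{0,\frac12}+4\mathcal T_{0,0}\Bigr).
\ee
We use the index relations~\cite{CD}. They state that
$\mathcal T_{\frac12,\frac12}-\mathcal T_{1,0}-\mathcal T_{0,0}$ and
$\mathcal T_{0,\frac12}-\mathcal T_{\frac12,0}$ are independent of $s$ and are
integrals of the Euler and Pontryagin densities. They hold order by order,
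since each compares operators $\mathcal D^\dagger\mathcal D$ and
$\mathcal D\mathcal D^\dagger$ under a cyclic trace. The densities are total
derivatives and do not contribute. The combination of traces is therefore
\be
\mathcal T_{1,0}-4\mathcal T_{\frac12,0}+5\mathcal T_{0,0}.
\label{str}
\ee

On a Ricci-flat space the three operators have the common form
$-\nabla^2+\Psi_{IJ}\mathsf t^I\mathsf t^J$. Here $\mathsf t^I$ are the
spin-$j$ generators, $\nabla$ contains the undotted spin connection
$\omega_I\mathsf t^I$, and $\Psi$ is a fixed multiple of the anti-self-dual
Weyl curvature. With the weights (\ref{str}), the trace of any product of fewer
than four generators vanishes. Indeed the dimensions give $3-8+5=0$, a single
generator is traceless, and the traces of two or three are proportional to
$j(j+1)(2j+1)$, which gives $6-4\cdot\frac32=0$.

At $\varepsilon_1=\varepsilon_2=0$ the solution is (\ref{mu}), for which
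$\Psi=0$ and we may take $\omega=0$. So at most two factors of $\omega$ or
$\Psi$ can occur, and four generators arise only from two factors of $\Psi$.
These use up $\varepsilon_1$ and $\varepsilon_2$. The lines joining them are
thus scalar propagators in the self-dual background.

By the linearised Bianchi identity, each component of $\Psi$ obeys the scalar
wave equation in this background. Hence
$\Psi\propto\varepsilon_1\lambda_1^4\phi_1+\varepsilon_2\lambda_2^4\phi_2$ to
the order needed, and
\be
M_n^{\mathcal N=4,\rm matter}=c\,c_+^{\,n-2}\la12\ra^4
\int d^Dx\,d^Dx'\,\phi_1(x)\,G_D(x,x')^2\,\phi_2(x').
\label{bubble}
\ee
Here $G_D$ is the propagator with $D-4=-2\epsilon$ flat dimensions added. The
numbers $c$ and $c_+$ do not depend on $n$ or on the momenta. They record the
overall normalisation and that of a positive helicity state.

\subsection{Proof: The Four-Dimensional Limit}

Rational terms can come from $\epsilon/\epsilon$ effects, so the replacement of
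$G_D$ by $G$ needs justification.

Expand eq.~(\ref{bubble}) in diagrams. Since $\phi_2$ is a plane wave, the only
diagram with two propagators has all of $P^+$ inside $\phi_1$. Its coefficient
vanishes by eq.~(\ref{orth}). The other diagrams have $m\ge3$ propagators and
numerators polynomial in $\ell|2\ra$. Contractions between two such factors
vanish. Each diagram is thus $\Gamma(m-2+\epsilon)$ times a Feynman parameter
integral, and has no ultraviolet pole.

At generic momenta, infrared divergences come from a soft line between two
massless legs, or from two lines collinear with the massless leg between them.
Both are logarithmic. The vertex (\ref{vertex}) vanishes when an adjacent line
is soft, parallel to $k_2$, or parallel to the momentum absorbed. Moreover, at
least one neighbour of leg 2 is such a vertex. This removes every region but
one, in which $\phi_1$ is undressed and its two lines carry $tk_1$ and
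$(1-t)k_1$.

To regulate this region, insert $e^{i\eta\cdot(x-x')}$ in the integral in
eq.~(\ref{bubble}), with $\eta$ small and generic. Call the result
$B(\eta,\epsilon)$. In the singular region the other $m-2$ Feynman parameters
are small, and the denominator is linear in them to leading order. Up to a
common factor, a diagram equals
\be
\frac{\Gamma(m-2+\epsilon)}{\Gamma(m-2)}\int_0^1dt\,\mathcal A(t)
\int_0^{\varrho_0}\frac{d\varrho\;\varrho^{m-3}}
{\bigl(\varrho-t(1-t)(k_1+\eta)^2\bigr)^{m-2+\epsilon}}
\ee
plus terms continuous at $\eta=\epsilon=0$. Here $\varrho_0$ is a fixed cutoff
and $\mathcal A(t)$ is the rest of the diagram on the collinear momenta. It is
finite at $t=0,1$. For small $\eta$ this expression differs from its $\eta=0$
value by
\be
\Gamma(\epsilon)\int_0^1dt\,\mathcal A(t)
\bigl(-t(1-t)(k_1+\eta)^2\bigr)^{-\epsilon},
\ee
with the same kernel for every diagram. The scalar wave of momentum $tk_1$ is
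$\phi_1^{\,t}$. So the sum of $\mathcal A(t)$ over diagrams is the tree
amplitude $\int d^4x\,\phi_1^{\,t}\phi_1^{1-t}\phi_2$, which is zero by
eq.~(\ref{orth}). Hence both of the following limits exist and agree:
\be
\lim_{\epsilon\to0}B(0,\epsilon)=\lim_{\eta\to0}B(\eta,0).
\label{IR}
\ee

We must also determine $\lim_{D\to4}G_D^2$ at $x=x'$. After Feynman
parametrisation, a chain of two or more propagators is a superposition of plane
waves times $y$-derivatives of a function of $\sigma$. At $D=4$ that function
is at worst logarithmic at $\sigma=0$. Each derivative supplies a factor
$\Delta w$ and at most one factor $1/\sigma$. Up to logarithms, the singular
terms in $G^2-G_0^2$ therefore have the form $\mathcal P_j(\Delta w)\sigma^s$,
with $\mathcal P_j$ homogeneous of degree $j$ and $s\ge-j-1$.

Now $\mathcal P_j(\Delta w)\sigma^s$ is proportional to
$\mathcal P_j(\partial_y)\sigma^{s+j}$. As a distribution it is analytic in $s$
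and $D$ for $\mathrm{Re}\,s>-j-D/2$, which includes our range. The limit
$D\to4$ thus produces no additional contact term: it defines $G^2-G_0^2$ by
analytic continuation in the power of $\sigma$.

The same prescription results from Taylor expanding the regulated flat bubble
under $\Delta y\to\Delta y-H_1\Delta w$, because the factors of $\Delta w$
annihilate its pole. By eq.~(\ref{G}), $G^2$ is therefore a constant multiple
of
\be
\mathcal K(x,x')=-\frac12\int\frac{d^4p}{(2\pi)^4}\,e^{-ip\cdot v}\ln(-p^2),
\label{kernel}
\ee
up to a constant times $\delta^4(x-x')$. That term drops out by
eq.~(\ref{orth}).

\subsection{Proof: Evaluating the Bubble}

Insert eq.~(\ref{key}) into eq.~(\ref{kernel}). In each term of $W$, and in the
$q_\infty$ term, change variables from $p$ to the corresponding $q$ using
eq.~(\ref{dual}). This is an identity between polynomials in the $e_a$ whose
coefficients are distributions in $x-x'$. It remains true when we substitute
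the smooth functions (\ref{ea}), and then
$\Delta X_{\zeta\zeta'}=X_{\zeta\zeta'}(x)-X_{\zeta\zeta'}(x')$. We integrate
the four kinds of term against $\phi_1(x)\phi_2(x')e^{i\eta\cdot(x-x')}$.

The term $\ln(-q_\infty^2)$ gives the flat bubble, whose coefficient we have
seen to vanish.

The term $\ln\tau$ is independent of $p$. It gives
$-\frac12\delta^4(x-x')\ln\tau(E)$. By eqs.~(\ref{orth}) and (\ref{tau}), this
yields the first sum in eq.~(\ref{F}).

For the terms in $W$ we use the coordinates $X=X_{\zeta\zeta'}$, as property
(iii) allows. Each kernel is then translation invariant, apart from the
explicit factors $e_a$ and $e_b$. Because $\zeta=\zeta_a$, we have
\be
e_a=\varepsilon_a\int_0^1dt\,e^{ik_a\cdot(tX+(1-t)X')},
\ee
and similarly for $e_b$ when $\zeta'=\zeta_b$. Expanding $\phi_1$ and $\phi_2$
by eq.~(\ref{trees}) supplies the factor $T_{\zeta\zeta'}$. The integrals over
$X$ and $X'$ then set $q=K+tk_a$ or $q=Q_{tt'}$. The regulator shifts $K$ by
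$\eta$ and changes the coefficients by $O(\eta)$. The parameter integrals
diverge at most logarithmically, so $\eta$ matters only inside divergent
logarithms.

The double sum in eq.~(\ref{W}) gives, for each $a<b$ and each partition,
\be
-\frac{[ab]}{\la ab\ra^3}\,\Lambda\,T_{ab}
\int_0^1\!\!\int_0^1\frac{dt\,dt'}{Q_{tt'}^2}
=-\frac{\Lambda\,T_{ab}}{\la ab\ra^4}\,L_{ab}(K).
\ee
The single sum gives
\be
-\frac12\Res_{z=0}\frac{\bigl([a|K|a_z\ra^2-[a|K|a\ra^2\bigr)T_{aa_z}}{z^3}
\int_0^1\frac{dt}{(K+tk_a)^2}.
\ee
The integral is $\bigl(\ln(-(K+k_a)^2)-\ln(-K^2)\bigr)/[a|K|a\ra$. Since $T$ is
symmetric in its references, $2\partial_zT_{aa_z}=\partial_zT_{a_za_z}$ at
$z=0$. This gives the second line of eq.~(\ref{F}) with the coefficients
(\ref{da}).

The logarithm of $(k_2-\eta)^2$ occurs when $N=\emptyset$, and then
$[a|K|2\ra$ vanishes with $\eta$. The only other divergent logarithm is that of
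$(k_1+\eta)^2$. Its total coefficient must vanish, because the limit (\ref{IR})
exists. Both may therefore be omitted. Since the logarithms occur in
differences, the remaining coefficients add up to zero.

We have shown that the integral in eq.~(\ref{bubble}) is a fixed multiple of
$F_n$. The two normalisation constants can be read off from the known box
terms~\cite{DEP10},
\be
\frac{(-1)^n}{8}\,\la12\ra^4\,\frac{T_{ab}}{\la ab\ra^4}\,
(2\Lambda)^2\,I_4^{\rm trunc},
\ee
where we used
$T_{ab}=(\la1a\ra\la1b\ra\la2a\ra\la2b\ra)^2\,h(a,M+1,b)\,h(b,N+2,a)$. These
are $(-1)^n\la12\ra^4$ times the box terms of $F_n$. This establishes
eq.~(\ref{main}), and with it eq.~(\ref{conj}), for all $n$.

The same function gives the amplitude for two negative helicity photons and
$n-2$ positive helicity gravitons through a charged hypermultiplet loop, at
second order in the charge. There eq.~(\ref{str}) is replaced by
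$2\mathcal T_{0,0}-\mathcal T_{\frac12,0}$, and two generators are needed. At
this order the metric is self-dual, so both come from the Pauli coupling to the
field strengths $\lambda_j^2\phi_j$. That amplitude is thus a constant multiple
of $(-1)^n\la12\ra^2F_n$.

\section{Conclusions}

We have derived the $\mathcal N=4$ matter contribution to the one-loop MHV
amplitude for any number of gravitons. Its rational term is the sum over
one-loop link diagrams proposed in refs.~\cite{DEP11b,DEP12}. The bubble
coefficients, previously written as sums over permutations of canonical
forms~\cite{DEP10}, take the form (\ref{da}). The whole amplitude is therefore
built from soft-lifting functions.

The derivation also answers two questions raised in ref.~\cite{DEP12}. The link
diagrams survive the loop integration because they form a contact term in the
square of the propagator. They belong to $\mathcal N=4$ because this multiplet
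has just enough supersymmetry to cancel the spin connection while leaving two
curvature insertions.

We have not obtained the $\mathcal N=1$ or scalar contributions. They involve
the same propagator, but with derivatives acting on it, and would need an
extension of eq.~(\ref{key}). Next-to-MHV amplitudes also lie beyond the present
calculation, since they involve products of three propagators.

\end{document}
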